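# Multi-Adaptive Galerkin Methods and the Complexity of Individual Time-Stepping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the least work with which any deterministic algorithm can integrate a system of ODEs whose parts have individual time-scales. If the arguments of each part have $a\ge1$ derivatives on the time-scale of that part, and the dual solution has $b$, then the best possible order is $a+\min(a,b)$. It is attained by an explicit variant of the multi-adaptive Galerkin method, with a bounded number of evaluations per step and arbitrary step ratios. For $b\le a$, randomization gains exactly half an order. For Hamiltonian systems with a fast linear force and a slow nonlinear force, it follows that no deterministic method can exceed the order two of the mollified impulse method uniformly in the frequencies. We give a randomized method of the optimal order $5/2$.

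**Key words.** multi-adaptivity, individual time-steps, multirate methods, long-time-step methods, order barrier, complexity, randomized algorithms

**AMS subject classifications.** 65L05, 65L60, 65L70, 65P10, 65Y20

## 1. Introduction

In this paper, we ask how many function evaluations are needed to solve the initial value problem

$$
\dot u(t)=Au(t)+\sum_{i=1}^M L_i\,h_i(B_iu(t)),\quad t\in(0,1],\qquad u(0)=u_0, \tag{1.1}
$$

where $u_0$ and the matrices $A$, $B_i$, $L_i$ are known, and the functions $h_i$ can only be evaluated. The quantity to be computed is $Du(1)$, for a known matrix $D$. Every system $\dot u=f(u)$ has this form with $A=0$. Then $h_i$ is a component or a group of components of $f$, and $B_i$ selects and scales its arguments. The matrix $A$ may carry fast linear dynamics of any size.

Logg [15] introduced the multi-adaptive Galerkin methods $\mathrm{mcG}(q)$ and $\mathrm{mdG}(q)$, in which every component has its own time-steps. His goal was to meet a tolerance with minimal work. Two questions lie between his error estimates and that goal. First, the Galerkin equations contain integrals of slow functions along fast arguments, and sampling these at the fast rate gives up the saving. Can a few evaluations per slow step suffice? Second, could some quite different algorithm do better?

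Both questions also arise in molecular dynamics, where a cheap fast force is combined with an expensive slow one. Methods of order two, uniformly in the fast frequencies, have been known since the work of García-Archilla, Sanz-Serna, and Skeel [5]. To our knowledge, no higher order has been reached for general frequencies, and none has been ruled out.

We answer the two questions with matching upper and lower bounds. Section 2 summarizes the results, and section 3 relates them to earlier work. The methods are formulated in section 4, and their basic properties are given in section 5. Section 6 contains the error analysis and section 7 the lower bounds. Section 8 treats Hamiltonian systems.

## 2. Key features

### 2.1. Individual time-scales

We write $|\cdot|$ for Euclidean and induced operator norms, and $\|\cdot\|$ for the supremum over time. Let $v_i=B_iu$, and let $E(t,\tau)$ be the solution operator of (1.1) linearized at $u$. Put

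$$
\Phi_i(\tau)=DE(1,\tau)L_i,\qquad K_{li}(t,\tau)=B_lE(t,\tau)L_i,\qquad 0\le\tau\le t\le1 .
$$

These are the dual solutions for the outputs $Du(1)$ and $v_l(t)$, as seen by $h_i$.

Fix integers $a,b\ge0$, rates $\lambda_i\ge1$, and stability factors $S_i>0$. The class $\mathcal F$ consists of all problems (1.1), in all dimensions, that satisfy the following conditions for all $i$ and $l$.

- **(A1)** $|h_i^{(m)}|\le1$ everywhere for $1\le m\le 2a+1$, and $|h_i(v_i(t))|\le1$.
- **(A2)** $|v_i^{(m)}|\le\lambda_i^m$ for $1\le m\le a$.
- **(A3)** $|\Phi_i^{(m)}|\le S_i\lambda_i^m$ for $0\le m\le b$, and $|\partial_\tau^mK_{li}|\le S_i\lambda_i^m$ for $0\le m\le a$.

Nothing is assumed about higher time derivatives. Thus $v_i$ may contain oscillations of any frequency $\omega\gg\lambda_i$, with amplitude of order $(\lambda_i/\omega)^a$. Throughout the paper,

$$
p=a+\min(a,b).
$$

### 2.2. Minimal work

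An *algorithm* receives the known data and the parameters of $\mathcal F$. It evaluates the functions $h_i$ at points of its choice, depending in any way on earlier answers, and returns an approximation of $Du(1)$. An evaluation of $h_i$ costs $w_i>0$, and all other computation is free. Errors and work are measured in the worst case over $\mathcal F$.

Let $a\ge1$. We prove in Theorem 7.4 that the least work for a deterministic algorithm to meet a small tolerance is

$$
\mathrm{Work}(\mathrm{TOL})\asymp\mathrm{TOL}^{-1/p}\Big(\sum_{i=1}^M S_i^{1/(p+1)}(w_i\lambda_i)^{p/(p+1)}\Big)^{1+1/p}. \tag{2.1}
$$

The constants depend only on $a$. The bound is attained by a multi-adaptive Galerkin method, whose error with steps $k_i$ is at most $C\sum_iS_i(\lambda_ik_i)^p$. No Gronwall factor appears.

### 2.3. Randomization

A *randomized algorithm* also depends, measurably, on a random seed, and its error is the root mean square error. For $M=1$, $a\ge1$, and $b\le a$, the least error with $n$ evaluations is of order $n^{-a-b-1/2}$ (Theorem 7.5).

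### 2.4. An order barrier

Consider $\ddot x=-\Omega^2x+g(x)$ with bounded energy and an arbitrary frequency matrix $\Omega$. With $n$ evaluations of $g$, the least errors are of the following orders (Theorem 8.1).

| | position | velocity |
|---|---|---|
| deterministic | $n^{-2}$ | $n^{-1}$ |
| randomized | $n^{-5/2}$ | $n^{-3/2}$ |

### 2.5. Scope

The lower bounds concern large systems, since their proofs use a dimension proportional to the number of evaluations. They remain valid if Jacobian–vector products are allowed as evaluations. They do not apply to algorithms that exploit an explicit formula for $h_i$.

The upper bounds assume exact arithmetic and exact solution of the known linear part. The steps are chosen from given values of $\lambda_i$ and $S_i$. We report no numerical experiments.

## 3. Comparison with earlier work

The use of individual stability factors comes from [15], and order $2q$ for $\mathrm{mcG}(q)$ is proved in [16]. Multirate methods of high classical order are well developed [6, 19], but their error constants involve higher derivatives of the fast solution. Work on local time-stepping for wave equations [8, 11] removes stability restrictions for solutions that are smooth in time. The optimality result [4] compares time meshes for a fixed scheme. None of these works gives a lower bound over all algorithms.

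Averaging the argument before evaluating a slow force is the idea behind mollified impulse and Gautschi-type methods [5, 7, 12]; see also [9, Chapter XIII]. The deterministic *upper* bounds in section 2.4 are known from these works. Our quadrature extends the idea to all orders and any number of time-scales. Uniformly accurate methods of high order exist when there is a single fast frequency [2], whereas our barrier is caused by many frequencies.

To make our method explicit, we return each extrapolation error in the following step. This is a version, for higher moments, of the balance correction used in co-simulation [17].

The classical complexity theory for ODEs gives order $r$ for right-hand sides of class $C^r$, and order $r+1/2$ with randomization [3, 10, 14]. We borrow from it the idea of sampling a residual at random; see also [13]. Its lower bounds rest on limited smoothness of the right-hand side. For $b\le a$, ours hold for linear functions $h_i$.

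We obtain these bounds by showing that an integrator must estimate the diagonal of a matrix from matrix–vector products, a problem studied algorithmically in [1]. Hiding a matrix in the complement of the queries is a standard device [18]. The Gaussian version that we use appears in [20].

## 4. Averaged multi-adaptive Galerkin

Let $a\ge1$ and $a\le q\le2a$. We write $\mathcal P^m$ for the polynomials of degree at most $m$, with $\mathcal P^{-1}=\{0\}$. They may be vector- or matrix-valued, and are regarded as defined on all of $\mathbb R$.

Both of our methods replace $h_i(v_i)$ by a computed force $Z_i$:

$$
\dot U=AU+\sum_iL_iZ_i,\qquad U(0)=u_0,\qquad V_i=B_iU. \tag{4.1}
$$

### 4.1. The partitions

For each $i$, choose $n_i\ge2$ and put $k_i=1/n_i$ and $\epsilon_i=\lambda_ik_i$. Divide $(0,1]$ into $n_i$ equal intervals. Then bisect $\lceil2a\log_2n_i\rceil$ times towards each of the points $0$ and $1$.

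Dropping the index $i$, we call the resulting intervals $I_j=(t_{j-1},t_j]$. There are at most $Cn$ of them, and adjacent lengths differ by a factor of at most two. The first and last have length at most $k^{2a+1}\le\epsilon^{2a}$. No relation between the partitions for different $i$ is needed for the definition.

### 4.2. The deterministic method

On $I_j$, let $\Pi$ be the $L^2$-projection onto $\mathcal P^{q-1}$, and let $\mathcal I$ be interpolation at the $q$ Gauss points. Once $V$ is known on $I_j$, compute the polynomials

$$
H_j=\mathcal I\,h(\Pi V),\qquad \Delta_j=H_j-H_{j-1}, \tag{4.2}
$$

where $H_0=\Delta_0=0$. The force is

$$
Z=H_{j-1}+T_j\Delta_{j-1}\qquad\text{on }I_j. \tag{4.3}
$$

Here $T_1=0$, and for $j\ge2$ the polynomial $T_j\Delta\in\mathcal P^{q-1}$ is defined by

$$
\int_{I_j}\phi\,T_j\Delta\,dt=\int_{I_{j-1}}\phi\,\Delta\,dt\qquad\text{for all scalar }\phi\in\mathcal P^{q-1}. \tag{4.4}
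$$

We call this the *averaged* $\mathrm{mcG}(q)$ method. For example, if $q=1$, then $H_j$ is the value of $h$ at the mean of $V$ over $I_j$, and $Z=2H_{j-1}-H_{j-2}$ where the steps are equal.

For any bounded measurable function $V$, let $\mathcal Z(V)$ be the force given by (4.2)–(4.3). Define the *quadrature residual* and the *total residual* by

$$
\rho(V)=h(V)-\mathcal I\,h(\Pi V),\qquad \mathcal D(V)=\mathcal Z(V)-h(V).
$$

### 4.3. The randomized method

Let $M=1$ and $q=2a$, and let $\Pi_a$ be the $L^2(I_j)$-projection onto $\mathcal P^{a-1}$.

1. Run the deterministic method, obtaining $V^*$, $Z^*$, and the piecewise polynomial $H^*$.

2. On each $I_j$, put $P=\Pi_aV^*$ and $Y=V^*-P$, and define
$$
\rho^\pm=\rho(P\pm Y),\qquad \rho^{\rm e}=\tfrac12(\rho^++\rho^-),\qquad\rho^{\rm o}=\tfrac12(\rho^+-\rho^-).
$$
Draw independent, uniformly distributed points $\xi_j\in I_j$. Define the measure $\hat\rho$ by
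$$
\int_{I_j}\Psi\,\hat\rho=|I_j|\Big(\Psi(\xi_j)\rho^{\rm e}(\xi_j)+(\Psi-\Pi_a\Psi)(\xi_j)\,\rho^{\rm o}(\xi_j)\Big). \tag{4.5}
$$
On $I_j$, this measure is an impulse at $\xi_j$ plus a polynomial.

3. Solve (4.1) again, now with the force $Z=\mathcal Z(V)+(H^*-Z^*)+\hat\rho$. We take $U$ to be right-continuous.

## 5. Basic properties of the methods

### 5.1. Explicitness and cost

The force on $I_j$ is determined by $V$ on $(0,t_{j-1}]$. Processing the nodes of all partitions in increasing order therefore defines $U$ without solving any nonlinear equation. The deterministic method uses $q$ evaluations per interval, and the randomized method uses $3q+2$.

### 5.2. Relation to $\mathrm{mcG}(q)$

Suppose that $A=0$ and that the $h_i$ are the components of $f$. Then each component of $U$ is a continuous piecewise polynomial of degree $q$ on its own partition. The $\mathrm{mcG}(q)$ equations read $Z=\Pi h(V)$, and for linear $h$ this is exactly $Z=H_j$. Formula (4.3) is an explicit substitute for that implicit relation.

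The averaging is cheap in this case. Integration by parts expresses $\Pi V$ through the first $q$ antiderivatives of $V$ at the ends of $I_j$. Each component can update its own antiderivatives at a fixed cost per step.

### 5.3. The need for averaging

A fixed quadrature rule applied directly to $h(V)$ has order at most $a$ on $\mathcal F$. To see this, let the rule be exact for constants and have nodes $\tau_1,\dots,\tau_m$ on the unit interval. It returns zero for $\prod_\nu\sin^2\pi(\tau-\tau_\nu)$, so it is inexact for $e^{2\pi\mathrm il\tau}$ for some $1\le l\le m$.

Take $h(v)=v$ and $v=\omega^{-a}\cos(\omega t+\alpha)$, with $\omega=2\pi l/k$ and a suitable phase $\alpha$. The errors on all steps are equal, and the error in $\int_0^1h(v)\,dt$ is at least $ck^a$.

## 6. A priori error analysis

In this section, constants depend only on $a$ unless otherwise stated. The operators $\Pi$, $\Pi_a$, $\mathcal I$, and $T_j$ act componentwise. They are bounded in the supremum norm, independently of the dimension.

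### 6.1. Error representation

**Lemma 6.1.** *Let $U$ solve (4.1), where each $Z_i$ is a bounded function plus finitely many impulses. Put $e_i=V_i-v_i$ and $d_i=Z_i-h_i(V_i)$. Then*

$$
e_l(t)=\sum_i\int_{(0,t]}K_{li}(t,\cdot)(d_i+r_i),\qquad
D(U-u)(1)=\sum_i\int_{(0,1]}\Phi_i\,(d_i+r_i), \tag{6.1}
$$

*where $|r_i|\le\frac12|e_i|^2$.*

*Proof.* Put $r_i=h_i(V_i)-h_i(v_i)-h_i'(v_i)e_i$. Then $U-u$ solves the linearized equation with source $\sum_iL_i(d_i+r_i)$ and zero initial value. Apply variation of constants. ∎

### 6.2. Quadrature errors

We work on the reference interval $(0,1)$ and write $\mathcal G$ for the Gauss rule. For $P\in\mathcal P^{a-1}$, the derivative of $\rho$ at $P$ is the operator

$$
\Lambda Y=h'(P)Y-\mathcal I\big(h'(P)\Pi Y\big).
$$

Let $\Psi_0\in\mathcal P^{q-1}$ and $X=\Psi_0h'(P)$. The Gauss rule is exact to degree $2q-1$, so

$$
\int\Psi_0\Lambda Y=\int XY-\mathcal G(X\,\Pi Y).
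$$

The right-hand side vanishes if $X$ is replaced by an element of $\mathcal P^{q-1}$. Hence

$$
\Big|\int\Psi_0\Lambda Y\Big|\le C\,\|Y\|\inf_{X_0\in\mathcal P^{q-1}}\|\Psi_0h'(P)-X_0\|. \tag{6.2}
$$

**Lemma 6.2.** *Let $0<\epsilon\le1$ and $0\le\beta\le a$. Suppose that $P\in\mathcal P^{a-1}$ satisfies $\|P^{(m)}\|\le C\epsilon^m$ for $m\ge1$, that $\|Y\|,\|\tilde Y\|\le C\epsilon^a$, and that $\|\Psi^{(m)}\|\le\epsilon^m$ for $0\le m\le\beta$. Then*

$$
\|\rho(P)\|\le C\epsilon^q,\qquad\|\rho(P+Y)\|\le C\epsilon^a, \tag{6.3}
$$

$$
\Big|\int\Psi\big(\rho(P+Y)-\rho(P+\tilde Y)\big)\Big|\le C\epsilon^\beta\|Y-\tilde Y\|, \tag{6.4}
$$

$$
\Big|\int\Psi\,\rho(P+Y)\Big|\le C\epsilon^{a+\beta}. \tag{6.5}
$$

*Proof.* By the chain rule, the $m$th time derivatives of $h(P)$ and $h'(P)$ are $O(\epsilon^m)$ for $1\le m\le2a$. Since $\Pi P=P$, we have $\rho(P)=h(P)-\mathcal Ih(P)=O(\epsilon^q)$. The map $\rho$ is Lipschitz continuous in the supremum norm, and (6.3) follows.

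Let $\Psi_0\in\mathcal P^{\beta-1}$ be a Taylor polynomial of $\Psi$. Then $\Psi-\Psi_0=O(\epsilon^\beta)$ and $\Psi_0^{(m)}=O(\epsilon^m)$. Because $|h''|\le1$,

$$
\rho(P+Y)-\rho(P+\tilde Y)=\Lambda(Y-\tilde Y)+O(\epsilon^a\|Y-\tilde Y\|).
$$

The product $\Psi_0h'(P)$ lies within $C\epsilon^\beta$ of $\mathcal P^{\beta-1}$. Thus (6.2) gives (6.4).

By (6.4), it suffices to prove (6.5) for $Y=0$. The contribution of $\Psi-\Psi_0$ is then bounded by (6.3). The remaining contribution is

$$
\int\Psi_0\rho(P)=\int\Psi_0h(P)-\mathcal G(\Psi_0h(P)).
$$

The derivative of order $a+\beta$ of $\Psi_0h(P)$ is $O(\epsilon^{a+\beta})$, and $a+\beta\le2q$. This quadrature error is therefore $O(\epsilon^{a+\beta})$. ∎

### 6.3. Extrapolation errors

We return to one of the partitions of section 4.1, with $\epsilon=\lambda k\le1$.

**Lemma 6.3.** *Let $|V-v|\le\epsilon^a$ on $(0,t)$. Let $|\Psi^{(m)}|\le\lambda^m$ on $[0,t]$ for $0\le m\le\beta$, where $\beta\le a$. Then*

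$$
\Big|\int_0^t\Psi\,\mathcal D(V)\Big|\le C\epsilon^a(\epsilon^\beta+k). \tag{6.6}
$$

*If $t=1$, the term $k$ may be omitted. If $t=1$ and also $\|\tilde V-v\|\le\epsilon^a$, then*

$$
\Big|\int_0^1\Psi\big(\mathcal D(V)-\mathcal D(\tilde V)\big)\Big|\le C\epsilon^\beta\|V-\tilde V\|. \tag{6.7}
$$

*Proof.* Let $t_J$ be the last node not exceeding $t$. On each $I_j$ with $j\le J$, rescale to the reference interval. Lemma 6.2 then applies, with $P$ a Taylor polynomial of $v$ and $Y=V-P$. In particular, $H_j=h(v)+O(\epsilon^a)$ on $I_j$.

The $a$th derivative of $h(v)$ is $O(\lambda^a)$, so $h(v)$ is within $C\epsilon^a$ of one polynomial of degree less than $a$ on $I_j\cup I_{j+1}$. By equivalence of norms for polynomials, $H_j=h(v)+O(\epsilon^a)$ on $I_{j+1}$ as well. Consequently $\Delta_j=O(\epsilon^a)$ on $I_j$ for $2\le j\le J$, while $\Delta_1=O(1)$.

On $I_j$ we have $\mathcal D(V)=-\rho(V)-\Delta_j+T_j\Delta_{j-1}$. Summing, we get

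$$
\int_0^{t_J}\Psi\,\mathcal D(V)=-\sum_{j\le J}\int_{I_j}\Psi\rho(V)
+\sum_{j<J}\Big(\int_{I_{j+1}}\Psi\,T_{j+1}\Delta_j-\int_{I_j}\Psi\Delta_j\Big)-\int_{I_J}\Psi\Delta_J. \tag{6.8}
$$

The first sum is $O(\epsilon^{a+\beta})$ by (6.5). In the $j$th bracket, (4.4) allows us to subtract a Taylor polynomial of degree $\beta-1$ from $\Psi$. The bracket is therefore at most $C|I_j|\epsilon^\beta\sup_{I_j}|\Delta_j|$. Since $|I_1|\le\epsilon^{2a}$, all terms involving $\Delta_1$ are $O(\epsilon^{2a})$, and the second sum is $O(\epsilon^{a+\beta})$. For $J\ge2$, the last term is $O(|I_J|\epsilon^a)$.

On $(t_J,t)$, we have $\mathcal D(V)=H_J-h(V)+T_{J+1}\Delta_J$. This is $O(\epsilon^a)$ if $J\ge2$. If $J\le1$, it is $O(1)$ on an interval of length $O(\epsilon^{2a})$. This proves (6.6). For $t=1$, the interval $(t_J,t)$ is empty and $|I_J|\le\epsilon^{2a}$.

To prove (6.7), subtract the identities (6.8) for $V$ and $\tilde V$. Use (6.4) in the first sum. In the other terms, use that each $\Delta_j$ changes by at most $C\|V-\tilde V\|$ on $I_j$. ∎

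### 6.4. The total error

**Theorem 6.4.** *Let $a\ge1$. There are constants $c,C>0$, depending only on $a$, with the following property. Suppose that all $\epsilon_i\le1$ and*

$$
\chi:=\sum_iS_i(k_i+\epsilon_i^a)\,\epsilon_i^a\le c\min_i\epsilon_i^a. \tag{6.9}
$$

*Then, for every problem in $\mathcal F$, the averaged $\mathrm{mcG}(q)$ method satisfies $\|V_l-v_l\|\le C\chi$ for all $l$, and*

$$
|D(U-u)(1)|\le C\sum_iS_i(\lambda_ik_i)^p. \tag{6.10}
$$

*Proof.* Put $\eta=\min_i\epsilon_i^a$, and suppose that $|e_i|\le\eta$ on $(0,t)$ for all $i$. Apply (6.1) and (6.6), with $\Psi=K_{li}(t,\cdot)/S_i$ and $\beta=a$. This gives

$$
|e_l(t)|\le\sum_iS_i\Big(C\epsilon_i^a(\epsilon_i^a+k_i)+\tfrac12\eta^2\Big)\le C\chi\le\tfrac12\eta,
$$

provided that $c$ is small enough.

Now let $t^*$ be the infimum of the times at which some $|e_l|$ exceeds $\eta$, if such times exist. Right-continuity gives $|e_l(t^*)|\ge\eta$ for some $l$, which contradicts the last estimate. Hence that estimate holds on all of $[0,1]$.

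Finally, apply (6.1) and Lemma 6.3 with $t=1$, $\Psi=\Phi_i/S_i$, and $\beta=\min(a,b)$. Since $\eta^2\le\epsilon_i^{2a}\le\epsilon_i^p$, we obtain (6.10). ∎

*Remark 6.1.* Condition (6.9) holds once the steps are small enough, if their ratios are kept fixed. If all $\epsilon_i$ equal $\epsilon$, it reads $\sum_iS_i(k_i+\epsilon^a)\le c$. It involves neither $|A|$ nor the dimension.

### 6.5. The error of the randomized method

**Theorem 6.5.** *Let $M=1$, $a\ge1$, and $0\le b\le a$. There are constants $k_0,C>0$, depending only on $a$, $\lambda$, and $S$, such that for $k\le k_0$ the randomized method satisfies*

$$
\big(\mathbb E\,|D(U-u)(1)|^2\big)^{1/2}\le Ck^{a+b+1/2}
$$

*for every problem in $\mathcal F$.*

*Proof.* In this proof, constants may depend on $a$, $\lambda$, and $S$. Theorem 6.4 gives $\|V^*-v\|\le Ck^{a+1}$.

*Step 1: the random measure.* Rescale $I_j$ to the reference interval. The polynomial $P=\Pi_aV^*$ differs from a Taylor polynomial of $v$ by an element of $\mathcal P^{a-1}$ of size $O(k^a)$. Hence $P$ and $Y$ satisfy the hypotheses of Lemma 6.2. Taylor expansion in $Y$, and (6.3) with $q=2a$, give

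$$
\rho^{\rm e}=\rho(P)+O(k^{2a})=O(k^{2a}),\qquad
\rho^{\rm o}=\Lambda Y+O(k^{3a})=O(k^a).
$$

The function $h'(P)$ is within $Ck^{a+1}$ of $\mathcal P^a$. For bounded $\Psi_0\in\mathcal P^{a-1}$, the product $\Psi_0h'(P)$ is therefore within $Ck^{a+1}\|\Psi_0\|$ of $\mathcal P^{q-1}$. By (6.2), and since $3a\ge2a+1$,

$$
\Big|\int\Psi_0\rho^{\rm o}\Big|\le Ck^{2a+1}\|\Psi_0\|.
$$

Return to $I_j$, and let $\Psi$ have bounded derivatives up to order $\beta\le a$. Then $\Psi-\Pi_a\Psi=O(k^\beta)$, and (4.5) yields

$$
\Big|\int_{I_j}\Psi\hat\rho\Big|\le C|I_j|k^{a+\beta},\qquad
\Big|\mathbb E\int_{I_j}\Psi(\hat\rho-\rho^+)\Big|=\Big|\int_{I_j}(\Pi_a\Psi)\rho^{\rm o}\Big|\le C|I_j|k^{2a+1}. \tag{6.11}
$$

Moreover, the total variation of $\hat\rho$ on $I_j$ is $O(k^{a+1})$.

*Step 2: the second solution.* Since $\mathcal D(V^*)=Z^*-H^*-\rho^+$, the residual of the second solution is

$$
d=\mathcal D(V)-\mathcal D(V^*)+(\hat\rho-\rho^+). \tag{6.12}
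$$

Suppose that $|V-v|\le\epsilon^a$ on $(0,t)$, and insert (6.12) into the first formula of (6.1). By (6.6) with $\beta=a$, the first two terms contribute $O(k^{a+1})$. By (6.5) and (6.11), the last term contributes $O(k^{2a})$ from the completed intervals. It contributes $O(k^{a+1})$ from the remaining interval. The quadratic remainder is $O(k^{2a})$.

Thus $|V(t)-v(t)|\le Ck^{a+1}\le\frac12\epsilon^a$ for small $k$. The continuation argument in the proof of Theorem 6.4 shows that $\|V-v\|\le Ck^{a+1}$ for every outcome of the $\xi_j$.

*Step 3: the output.* We now have $\|V-V^*\|\le Ck^{a+1}$. By (6.1), (6.7), and (6.12),

$$
D(U-u)(1)=\sum_j\int_{I_j}\Phi(\hat\rho-\rho^+)+O(k^{a+b+1}).
$$

The function $\Phi$ is deterministic, so the summands are independent. By (6.11), the sum has mean $O(k^{2a+1})$. Its variance is at most

$$
C\sum_j|I_j|^2k^{2a+2b}\le Ck^{2a+2b+1}.
$$

This proves the theorem. ∎

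## 7. Lower bounds

### 7.1. A bank of oscillators

For an integer $N\ge1$, let

$$
\omega=2\pi N,\qquad\omega_j=2\pi(N+j)\quad(1\le j\le N),\qquad
\Omega=\operatorname{diag}(\omega_j),\qquad\Theta=\Omega/\omega.
$$

Note that $I\le\Theta\le2I$. With $\mathbf 1=(1,\dots,1)$ and a symmetric matrix $G$, consider

$$
\ddot x=-\Omega^2x-\omega Gx,\qquad \Omega x(0)=\dot x(0)=(2N)^{-1/2}\mathbf 1. \tag{7.1}
$$

We write $\operatorname{diag}G$ for the vector of diagonal entries of $G$. The next lemma shows that the solution at $t=1$ displays this vector.

**Lemma 7.1.** *Let $|G|\le\gamma\le1$. In the variables $(\Omega x,\dot x)$, the system matrix of (7.1) has norm at most $3\omega$, and its solution operator has norm at most $3$ for times in $[0,1]$. Moreover,*

$$
\begin{aligned}
\omega x(1)&=\omega x(0)+(8N)^{-1/2}\,\Theta^{-2}\operatorname{diag}G+r_1,\\
\dot x(1)&=\dot x(0)-(8N)^{-1/2}\,\Theta^{-1}\operatorname{diag}G+r_2,
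\end{aligned} \tag{7.2}
$$

*with $|r_1|,|r_2|\le\gamma^2$.*

*Proof.* The system matrix is a skew-symmetric matrix of norm $2\omega$ plus a perturbation of norm at most $\gamma$. This gives the first two claims. The initial vector has norm one, so the terms of order two and higher in the Duhamel series sum to at most $e^\gamma-1-\gamma\le\gamma^2$.

For $G=0$, the solution has period one, and

$$
\omega_lx_l(t)=(2N)^{-1/2}(\cos\omega_lt+\sin\omega_lt).
$$

A force $f$ in equation $j$ changes $\omega_jx_j(1)$ by $-\int_0^1f\sin\omega_jt\,dt$. It changes $\dot x_j(1)$ by $\int_0^1f\cos\omega_jt\,dt$. The first-order term is obtained by inserting $f=-\omega\sum_lG_{jl}x_l$ with the unperturbed $x_l$. By orthogonality only $l=j$ contributes, and we obtain (7.2). ∎

**Lemma 7.2.** *The following hold for the system (7.1).*

(i) *Let $G=\gamma Q$, where $\gamma\le1/46$ and $Q$ is an orthogonal projection of rank at least $N/2$. With $\psi=N^{-1/2}\mathbf 1$,*

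$$
(\psi,\omega x(1)-\omega x(0))\ge\gamma/46,\qquad(\psi,\dot x(0)-\dot x(1))\ge\gamma/46.
$$

(ii) *There is an absolute constant $c_0>0$ with the following property. Let $\gamma\le c_0N^{-1/2}$, and let $y$ be either $\omega x(1)$ or $\dot x(1)$. Every randomized algorithm that approximates $y$ from at most $N/2$ products with $G$ has error at least $c_0\gamma N^{-1/2}$ for some symmetric $G$ with $|G|\le\gamma$.*

*Proof.* (i) The diagonal entries of $Q$ are nonnegative and sum to at least $N/2$. By (7.2), each scalar product is at least $\gamma/(8\sqrt8)-\gamma^2\ge\gamma/46$.

(ii) Let $W$ be the Gaussian matrix defined in the appendix. There is an absolute constant $\kappa_0\ge1$ such that $\mathbb P(|W|>\kappa_0)\le1/24$ for all $N$ [21, Corollary 4.4.8].

Run the algorithm on $G=\gamma W/\kappa_0$, stopping it after $N/2$ products if necessary, and let $\hat y$ be its output. Insert $\hat y$ into the relevant line of (7.2), drop the remainder, and solve for $\operatorname{diag}W$. This defines an estimate $\hat d$. When $|W|\le\kappa_0$,

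$$
|\hat d-\operatorname{diag}W|\le\frac{4\kappa_0\sqrt{8N}}{\gamma}\big(|\hat y-y|+\gamma^2\big).
$$

By Lemma A.1, the left-hand side is at least $1/2$ with probability at least $1/12$. Suppose that $\gamma\le(46\kappa_0\sqrt N)^{-1}$. Then, with probability at least $1/24$,

$$
|G|\le\gamma\qquad\text{and}\qquad|\hat y-y|\ge\frac{\gamma}{46\kappa_0\sqrt N}.
$$

By Fubini's theorem, some fixed $G$ with $|G|\le\gamma$ gives this error with probability at least $1/24$ over the seed. ∎

### 7.2. Deterministic algorithms

**Theorem 7.3.** *Let $a,b\ge0$, and let $N_i\ge\lambda_i$ be integers with $S_i(\lambda_i/N_i)^a\le1$. There are known data for which the problem with all $h_i=0$ belongs to $\mathcal F$ and has the following property. Suppose that a deterministic algorithm, applied to this problem, evaluates $h_i$ at most $N_i/2$ times for each $i$ in a set $\mathcal M$. Then its worst-case error on $\mathcal F$ is at least*

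$$
c\sum_{i\in\mathcal M}S_i(\lambda_i/N_i)^p,
$$

*where $c>0$ depends only on $a$.*

*Proof.* Take $M$ uncoupled banks, each with $G=0$. Bank $i$ has $N_i$ oscillators, and we denote its quantities by $x^i$, $\omega^i$, $\Omega^i$, and $\psi^i$. Put $\theta_i=\lambda_i/(3\omega^i)\le1$.

*The case $b\le a$.* Let $L_i$ add $S_ih_i$ to $\ddot x^i$, and let

$$
B_iu=\tfrac13\theta_i^a\,\omega^ix^i,\qquad Du=\tfrac13\sum_i\theta_i^b\,(\psi^i,\omega^ix^i).
$$

Consider $h_i(v)=-\Gamma_iv$, with $\Gamma_i$ symmetric and $|\Gamma_i|\le1$. Bank $i$ then becomes (7.1) with $G=\frac13S_i\theta_i^a\Gamma_i$, which has norm at most one. Lemma 7.1 gives

$$
|v_i^{(m)}|\le\theta_i^a(3\omega^i)^m,\qquad
|\partial_\tau^mK_{ii}|\le S_i\theta_i^a(3\omega^i)^m,\qquad
|\Phi_i^{(m)}|\le S_i\theta_i^b(3\omega^i)^m.
$$

Also $K_{li}=0$ for $l\ne i$. Since $3\omega^i\theta_i=\lambda_i$, all these problems belong to $\mathcal F$.

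Run the algorithm with all $h_i=0$. For $i\in\mathcal M$, let $Q_i$ be the orthogonal projection onto the complement of the points at which $h_i$ was evaluated. Its rank is at least $N_i/2$. Define a second problem by $\Gamma_i=\frac3{46}Q_i$ for $i\in\mathcal M$, and $\Gamma_i=0$ otherwise.

The algorithm receives the same answers for both problems, and so it returns the same value. By Lemma 7.2(i), the exact outputs differ by at least

$$
\frac1{3\cdot46^2}\sum_{i\in\mathcal M}S_i\theta_i^{a+b}.
$$

The error on one of the two problems is at least half of this.

*The case $b>a$.* Leave the banks unforced, and add scalar components $\dot z_i=S_ih_i(v_i)$ with $z_i(0)=0$. Take $v_i=\theta_i^a\Omega^ix^i$ and $Du=\sum_iz_i$. Then $\Phi_i=S_i$ and $K_{li}=0$, so (A2) and (A3) hold.

Define $Q_i$ as before. In the second problem, take

$$
h_i(v)=c_a\big(\sqrt{1+|Q_iv|^2}-1\big),\qquad i\in\mathcal M,
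$$

and $h_i=0$ otherwise. These functions vanish at all evaluation points. Their derivatives of each order $m\ge1$ are bounded independently of the dimension, since any one such derivative involves at most $m+1$ vectors. Hence (A1) holds for a small $c_a$ depending only on $a$.

We have $|v_i|\le1$, and by orthogonality

$$
\int_0^1|Q_iv_i|^2\,dt=\theta_i^{2a}\,\frac{\operatorname{tr}Q_i}{2N_i}\ge\frac{\theta_i^{2a}}4 .
$$

Since $\sqrt{1+y^2}-1\ge y^2/3$ for $|y|\le1$, the exact outputs differ by at least $\frac{c_a}{12}\sum_{i\in\mathcal M}S_i\theta_i^{2a}$. ∎

*Remark 7.1.* For $a=0$, the lower bound does not decrease with the number of evaluations. No deterministic multirate method then converges uniformly on $\mathcal F$, even for linear $h_i$ and skew-symmetric $A$.

### 7.3. The minimal work

**Theorem 7.4.** *Let $a\ge1$ and $b\ge0$, and put*

$$
\sigma_i=S_i^{1/(p+1)}(w_i\lambda_i)^{p/(p+1)},\qquad\sigma=\sum_i\sigma_i.
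$$

*Let $\mathrm{Work}(\mathrm{TOL})$ be the least worst-case work of a deterministic algorithm with error at most $\mathrm{TOL}$ on $\mathcal F$. There are constants $c,C>0$, depending only on $a$, such that*

$$
c\,\sigma^{1+1/p}\,\mathrm{TOL}^{-1/p}\le\mathrm{Work}(\mathrm{TOL})\le C\,\sigma^{1+1/p}\,\mathrm{TOL}^{-1/p}
$$

*for all $\mathrm{TOL}$ below a threshold determined by $a$, $b$, and the numbers $S_i,\lambda_i,w_i$. The upper bound is attained by the averaged $\mathrm{mcG}(a)$ method.*

*Proof.* For $\kappa>0$, let $\nu_i=\kappa(S_i\lambda_i^p/w_i)^{1/(p+1)}$. Then

$$
w_i\nu_i=\kappa\sigma_i,\qquad S_i(\lambda_i/\nu_i)^p=\kappa^{-p}\sigma_i.
$$

For the upper bound, take $n_i=\lceil\nu_i\rceil$. The left-hand side of (6.9) is $O(\kappa^{-a-1})$, and the right-hand side is of order $\kappa^{-a}$. Thus Theorem 6.4 applies for large $\kappa$. It gives error at most $C\kappa^{-p}\sigma$ with work at most $C\kappa\sigma$. Choose $\kappa$ so that this error bound equals $\mathrm{TOL}$.

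For the lower bound, take $N_i=\lfloor\nu_i\rfloor$. For large $\kappa$, we have $N_i\ge\nu_i/2$ and the hypotheses of Theorem 7.3 hold. Consider an algorithm with work at most $\kappa\sigma/8$, applied to the problem of that theorem. Let $\mathcal M$ be the set of indices with at most $N_i/2$ evaluations.

Every $i\notin\mathcal M$ costs at least $\kappa\sigma_i/4$, so $\sum_{i\in\mathcal M}\sigma_i\ge\sigma/2$. The worst-case error is therefore at least $c\kappa^{-p}\sigma/2$. Choose $\kappa$ so that this equals $2\,\mathrm{TOL}$. ∎

*Remark 7.2.* The theorem gives the gain from multi-adaptivity. If all $h_i$ must be evaluated equally often, Theorems 6.4 and 7.3 show that the least work is of order

$$
\mathrm{TOL}^{-1/p}\Big(\sum_iw_i\Big)\Big(\sum_iS_i\lambda_i^p\Big)^{1/p}.
$$

For example, let $S_i=w_i=1$, with one rate equal to $\lambda$ and the others equal to one. Common steps then cost at least a constant times $M\lambda\,\mathrm{TOL}^{-1/p}$. Individual steps cost of order $(\lambda+M^{1+1/p})\,\mathrm{TOL}^{-1/p}$.

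### 7.4. Randomized algorithms

**Theorem 7.5.** *Let $M=1$, $a\ge1$, and $0\le b\le a$. For all large $n$, the least worst-case error on $\mathcal F$ of a randomized algorithm with at most $n$ evaluations lies between $c\,n^{-a-b-1/2}$ and $C\,n^{-a-b-1/2}$. The constants depend only on $a$, $\lambda$, and $S$.*

*Proof.* The upper bound follows from Theorem 6.5 and section 5.1.

For the lower bound, use the first construction in the proof of Theorem 7.3, with $N=2n$ and the vector-valued output $Du=\frac13\theta^b\omega x$. The bounds on $\Phi$ are unchanged. Every symmetric $G$ with $|G|\le\gamma:=\frac13S\theta^a$ therefore gives a problem in $\mathcal F$.

Since $a\ge1$, we have $\gamma\le c_0N^{-1/2}$ for large $n$. By Lemma 7.2(ii), the error is at least $\frac19c_0S\theta^{a+b}N^{-1/2}$. ∎

## 8. Hamiltonian systems

Consider the problem

$$
\ddot x=-\Omega^2x+g(x),\qquad t\in(0,1], \tag{8.1}
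$$

where $\Omega$ is any known symmetric positive semidefinite matrix and $g$ is a gradient field. We say that the problem has *finite energy* if

$$
|\Omega x(0)|^2+|\dot x(0)|^2\le1,\qquad|g(x(0))|\le1,\qquad|g^{(m)}|\le1\quad(m=1,2,3).
$$

**Theorem 8.1.** *For all large $n$, and up to absolute constants, the least worst-case errors over all finite-energy problems, with $n$ evaluations of $g$, are as follows.*

- *For deterministic algorithms: $n^{-2}$ in $x(1)$, and $n^{-1}$ in $\dot x(1)$.*
- *For randomized algorithms: $n^{-5/2}$ in $x(1)$, and $n^{-3/2}$ in $\dot x(1)$.*

*The lower bounds already hold for linear $g$, in dimension $2n$, with $|\Omega|\le8\pi n$.*

*Proof.* For the upper bounds, we show that the problem belongs to a class $\mathcal F$ with $a=1$. The matrices $\cos t\Omega$, $\sin t\Omega$, and $\Omega^{-1}\sin t\Omega$ have norm at most one for $0\le t\le1$. Variation of constants and Gronwall's inequality therefore bound $|\dot x|$ and $|g(x)|$ by an absolute constant $C_0\ge1$. Put

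$$
u=(x,\dot x),\qquad Bu=x,\qquad h=g/C_0,\qquad Lz=(0,C_0z).
$$

Then (A1) holds, and (A2) holds with $\lambda=C_0$.

The linearized equation is $\ddot\xi=-\Omega^2\xi+g'(x)\xi$. For data $(0,z)$ at time $\tau$, the same argument bounds $|\xi|$ and $|\dot\xi|$ by $C|z|$. For data $(z,0)$, it bounds $|\xi|$ by $C|z|$. Moreover,

$$
\partial_\tau E(t,\tau)(0,z)=-E(t,\tau)(z,0).
$$

Hence (A3) holds with an absolute constant $S$, where $b=1$ for the position and $b=0$ for the velocity. Theorems 6.4 and 6.5 give the upper bounds.

For the lower bounds, use (7.1) with $N=2n$ and $g(x)=-\omega Gx$, where $|G|\le\gamma=1/\omega$. These problems have finite energy.

A deterministic algorithm cannot distinguish $G=0$ from $G=\gamma Q$, where $Q$ projects onto the complement of the queries made for $G=0$. By Lemma 7.2(i), its worst-case errors in $\omega x(1)$ and $\dot x(1)$ are at least $\gamma/92$. For a randomized algorithm, Lemma 7.2(ii) gives errors at least $c_0\gamma N^{-1/2}$. Since $\omega=4\pi n$, the four bounds follow. ∎

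Over long times, the obstruction leaves only a constant-factor saving over sampling the slow force at the fast rate.

**Corollary 8.2.** *Let $\bar\omega,\ell,T>0$ satisfy $N:=\lfloor\bar\omega T/4\pi\rfloor\ge1$. Consider any deterministic algorithm with at most $N/2$ evaluations of $g$. There is a linear problem (8.1) on $(0,T]$, with*

$$
|\Omega|\le\bar\omega,\qquad|g'|\le\ell,\qquad|\Omega x(0)|^2+|\dot x(0)|^2=1,
$$

*for which the error in $\dot x(T)$ is at least $c\min(1,\ell T/\bar\omega)$, with an absolute constant $c>0$.*

*Proof.* Rescale a solution $\tilde x$ of (7.1) by $x(t)=T\tilde x(t/T)$, and take $\gamma=\min(1/46,\,2\ell T/\bar\omega)$. The frequencies are at most $4\pi N/T\le\bar\omega$, and $|g'|\le2\pi N\gamma/T^2\le\ell$. Compare $G=0$ with $G=\gamma Q$ as in the preceding proof. ∎

Thus, for $T\ge\bar\omega/\ell$, a fixed small relative accuracy in the velocities requires a number of slow force evaluations at least proportional to the number of fast periods.

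## Appendix A. The diagonal of a Gaussian matrix

Let $W$ be a symmetric $N\times N$ matrix whose entries on and above the diagonal are independent centered Gaussians. The variance is $2/N$ on the diagonal and $1/N$ off it. The law of $W$ is invariant under orthogonal conjugation.

**Lemma A.1.** *Let $\hat d$ be computed, possibly with a random seed, from at most $N/2$ adaptively chosen products with $W$. Then*

$$
\mathbb P\big(|\hat d-\operatorname{diag}W|\ge\tfrac12\big)\ge\tfrac1{12}.
$$

*Proof.* Fix the seed, and let $Q$ project onto the complement of the queries made so far. We claim that, conditionally on the answers, $W$ has the law of $W_0+QW'Q$. Here $W_0$ is determined by the answers, and $W'$ is an independent copy of $W$.

The claim holds before the first query. A new query $z$ with $Qz=0$ reveals nothing. Otherwise, choose an orthonormal basis of the range of $Q$ whose first vector is parallel to $Qz$. By orthogonal invariance, the query reveals exactly the first row and column of a Gaussian matrix in this basis. The remaining block is independent of them, and the claim follows by induction.

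After the last query, $\hat d$ is fixed and $\zeta=\hat d-\operatorname{diag}W$ is conditionally Gaussian. Its $j$th component has variance $2Q_{jj}^2/N$. Since $\operatorname{tr}Q\ge N/2$, the conditional expectation satisfies

$$
\mathbb E|\zeta|^2\ge\frac2N\sum_jQ_{jj}^2\ge\frac{2(\operatorname{tr}Q)^2}{N^2}\ge\frac12.
$$

Every real Gaussian variable satisfies $\mathbb E\zeta_j^4\le3(\mathbb E\zeta_j^2)^2$. By Cauchy's inequality, $\mathbb E|\zeta|^4\le3(\mathbb E|\zeta|^2)^2$. The Paley–Zygmund inequality now gives

$$
\mathbb P\big(|\zeta|^2\ge\tfrac12\mathbb E|\zeta|^2\big)\ge\tfrac1{12}.
$$

Averaging over the answers and the seed completes the proof. ∎
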